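\documentclass[12pt,reqno]{elsarticle}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\tr}{\textup{Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\PG}{\textup{PG}}
\newcommand{\W}{\textup{W}}
\newcommand{\Q}{\textup{Q}}
\newcommand{\He}{\textup{H}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{On the Parameters of $m$-ovoids of Polar Spaces in Characteristic Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be even. We prove that the parameter of an $m$-ovoid is confined to two
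residue classes modulo $4$ in $\W(2r-1,q)$ when $q^r$ is not a square, and in all
the spaces $\Q^-(2r+1,q)$ and $\He(2r,q^2)$. We also construct $m$-ovoids from
bent functions. They show that in symplectic spaces of large rank there is no
congruence condition at all when $q^r$ is a square, and no further one when $q=2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a prime power, let $r\ge 2$, and write $\theta_r=(q^r-1)/(q-1)$. We
consider three families of classical polar spaces of rank $r$: the symplectic
spaces $\W(2r-1,q)$, the elliptic quadrics $\Q^-(2r+1,q)$ and the Hermitian spaces
$\He(2r,q^2)$. A {\it generator} is a subspace of maximum dimension, and an
{\it $m$-ovoid} is a point set having exactly $m$ points in each generator. The
empty set and the set of all points are the {\it trivial} examples. The notion is
due to Thas \cite{Thas} for generalized quadrangles and to Shult and Thas
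\cite{ST} in general. In the above three families, nontrivial $m$-ovoids yield
projective two-weight codes and strongly regular Cayley graphs of negative Latin
square type, cf. \cite{BKLP}.

The central question is which values of $m$ occur. We recall what is known, mainly
for symplectic spaces. In $\W(3,q)$ all values occur if $q$ is even \cite{CCEM},
and all even values occur if $q$ is odd \cite{BLP}. Examples in higher rank come
from field reduction \cite{Kelly}, from the constructions of Cossidente and Pavese
\cite{CP14,CP18}, and from the cyclotomic method of Feng, Wang and Xiang
\cite{FWX}. Most nonexistence results are lower bounds on $m$, cf.
\cite{BKLP,DMS}. In symplectic spaces these bounds have order $\sqrt{\theta_r}$
for fixed $q$, so they exclude a vanishing proportion of the candidates as $r$
grows. We know of two results of a different kind. Gavrilyuk, Metsch and Pavese
\cite{GMP} found a condition modulo $q+1$ for elliptic quadrics. Zou \cite{Zou}
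recently proved that $4\mid m(q^{r-1}-1)$ for $\W(2r-1,q)$ with $q$ odd, by
showing that a certain binary code is doubly even. To our knowledge, no congruence
condition was known for symplectic spaces of even order or for Hermitian spaces.

Our first theorem excludes half of the values of $m$ in each space to which it
applies.

\begin{thm}\label{main1}
Let $q$ be even and $r\ge2$. Let $\cP$ be one of
\begin{enumerate}
\item[(a)] $\W(2r-1,q)$, where $q^r$ is not a square;
\item[(b)] $\Q^-(2r+1,q)$ or $\He(2r,q^2)$.
\end{enumerate}
Suppose that $\cP$ has an $m$-ovoid. If the underlying field of $\cP$ is $\F_2$,
then $m\equiv0$ or $3\pmod 4$. Otherwise $m\equiv 0$ or $1\pmod 4$.
\end{thm}

Since $q+1$ is odd, this condition is independent of the one in \cite{GMP}. It
explains why $\W(5,2)$ has no $2$-ovoid, a fact found by computer in \cite{CeP}.
Our second theorem is a converse. It shows that the hypothesis in (a) is exactly
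the right one, and that for $q=2$ we have found all congruence conditions which
persist in large rank.

\begin{thm}\label{main2}
Let $q$ be even and let $N$ be a positive integer. There is an $r_0=r_0(q,N)$ with
the following property. Let $r\ge r_0$ and $c\in\Z$, and assume that
\begin{enumerate}
\item[(a)] $q^r$ is a square, or
\item[(b)] $q=2$ and $c\equiv0$ or $3\pmod4$.
\end{enumerate}
Then $\W(2r-1,q)$ has a nontrivial $m$-ovoid with $m\equiv c\pmod N$.
\end{thm}

Theorem \ref{main2} rests on a new construction, which raises the rank of an
arbitrary $m$-ovoid and keeps $\theta_r-2m$ fixed. Unlike field reduction, it does
not need the old rank to divide the new one.

\begin{thm}\label{main3}
Let $q$ be even and $s\ge2$, and suppose that $\W(2s-1,q)$ has an $m$-ovoid. Then
$\W(2r-1,q)$ has an $\bigl(m+\frac12(\theta_r-\theta_s)\bigr)$-ovoid
\begin{enumerate}
\item[(a)] for all sufficiently large $r\equiv s\pmod2$;
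\item[(b)] for all sufficiently large $r$, if $q=2$, $s\ge3$ and $m\equiv0$ or
$3\pmod4$.
\end{enumerate}
\end{thm}

The only geometric input is the following standard count, for which we refer to
\cite{BKLP}.

\begin{lemma}\label{count}
Let $\cP$ be $\W(2r-1,q)$, $\Q^-(2r+1,q)$ or $\He(2r,q^2)$, with underlying vector
space $V$ over $\F_\kappa$, and put $v=\sqrt{|V|}$. If $\cM$ is an $m$-ovoid of
$\cP$, then $|\cM|=m(v+1)$, and for each point $P$ of $\cP$ we have
\[
|P^\perp\cap\cM|=\begin{cases} m(v/\kappa+1)-v/\kappa, & \text{if } P\in\cM,\\
m(v/\kappa+1), & \text{otherwise.}\end{cases}
\]
\end{lemma}

Our starting point is the observation of \cite{FWX} that the $m$-ovoids of a
symplectic space are the self-dual partial difference sets of negative Latin
square type. We regard them as integer valued eigenfunctions of a Fourier
transform, and study the lattice of all such functions. In characteristic two this
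lattice has an explicit basis, which gives both the obstruction and the
constructions. Section 2 contains preliminaries on the Fourier transform, bent
functions and cyclotomy. In Section 3 we describe the lattice and prove Theorem
\ref{main1}. Theorems \ref{main3} and \ref{main2} are proved in Section 4, and
Section 5 lists what remains open.

\section{Preliminaries}

From now on $q$ is even. Let $V$ be a vector space of dimension $2n$ over $\F_2$
with a non-degenerate alternating form $\la\,,\,\ra$. For real functions on $V$ we
put $(f,g)=\sum_xf(x)g(x)$ and $\|g\|^2=(g,g)$. We write $\one_A$ for the
characteristic function of a set $A$, and set $\one=\one_V$,
$\delta_x=\one_{\{x\}}$ and $\delta=\delta_0$. The {\it Fourier transform}
\[
\cF g(y)=2^{-n}\sum_{x\in V}g(x)(-1)^{\la x,y\ra}
\]
is a self-adjoint isometry with $\cF^2=1$. For a subspace $U$ we have
\begin{equation}\label{poisson}
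\cF\one_U=2^{\dim U-n}\,\one_{U^\perp}.
\end{equation}
If $V=V_1\perp V_0$, we put $(f\otimes g)(x,y)=f(x)g(y)$. Then
$\cF(f\otimes g)=\cF f\otimes\cF g$, where each transform is taken in its own
space. We call $g$ {\it anti-self-dual} if $\cF g=-g$. By \eqref{poisson}, the
function $\one-2^n\delta$ is anti-self-dual, and an anti-self-dual function has
sum zero on each subspace $U$ with $U=U^\perp$.

Let $\cP$, $V$ and $\kappa$ be as in Lemma \ref{count}. We view $V$ as an
$\F_2$-space of dimension $2n$. The absolute trace of the alternating, polar or
Hermitian form of $\cP$ is a non-degenerate alternating form on this space, and we
take it as $\la\,,\,\ra$.

\begin{lemma}\label{eigen}
Let $\cM$ be a set of points of $\cP$, and let $D$ be the set of nonzero vectors
which span a point of $\cM$.
\begin{enumerate}
\item[(1)] If $\cM$ is an $m$-ovoid, then $g_\cM:=\one_D-m(\kappa-1)\delta$ is
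anti-self-dual.
\item[(2)] If $\cP=\W(2r-1,q)$ and $\one_D-a\delta$ is anti-self-dual for some
real number $a$, then $\cM$ is an $\frac{a}{q-1}$-ovoid.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $a=m(\kappa-1)$ and $g=g_\cM$. By Lemma \ref{count} we have
$|D|=a(2^n+1)$, so $\cF g(0)=a=-g(0)$. If $y$ spans a point $P$ of $\cP$, the same
lemma gives
\[
\sum_{x\in D}(-1)^{\la x,y\ra}=\kappa|P^\perp\cap\cM|-|\cM|=a-2^n\one_D(y),
\]
so $\cF g(y)=-g(y)$. Thus $\cF g=-g$ on the support of $g$. Since
$\|\cF g\|=\|g\|$, the function $\cF g$ vanishes elsewhere.

(2) A generator $U$ satisfies $U=U^\perp$, so $|D\cap U|=a$.
\end{proof}

Now let $\cP=\W(2r-1,q)$. For $\lambda\in\F_q^*$ we put
$(\lambda\cdot g)(x)=g(\lambda^{-1}x)$, and we call $g$ {\it invariant} if
$\lambda\cdot g=g$ for all $\lambda$. We have
$\cF(\lambda\cdot g)=\lambda^{-1}\cdot\cF g$. Hence the operator
\[
\cT g=\sum_{\lambda\in\F_q^*}\lambda\cdot g
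\]
commutes with $\cF$. The substitution $h=2g_\cM-(\one-2^n\delta)$ turns Lemma
\ref{eigen} into the following criterion.

\begin{lemma}\label{sign}
The space $\W(2r-1,q)$ has an $m$-ovoid if and only if there is an invariant
anti-self-dual function $h$ on $V$ with $h(x)=\pm1$ for all $x\neq0$ and
$h(0)=(q-1)(\theta_r-2m)$.
\end{lemma}

A function $b$ is {\it bent} if $b$ and $\cF b$ take only the values $\pm1$. This
property is preserved by $b\mapsto-b$, by $\cF$ and by invertible affine
substitutions. We need three classical examples, cf. \cite{CDPS,Dillon}.
\begin{enumerate}
\item[(B1)] On $\F_2^n\times\F_2^n$, the function $(-1)^{x\cdot y+u(x)}$ is bent
for every $u:\F_2^n\to\F_2$.
\item[(B2)] If $Q$ is an elliptic quadratic form on $V$ with polar form
$\la\,,\,\ra$, then $(-1)^Q$ is bent and anti-self-dual.
\item[(B3)] Take a spread of generators $U$ of $\W(2r-1,q)$, and signs
$\varepsilon_U=\pm1$ with sum $1$. Then $b=\sum_U\varepsilon_U\one_U$ is bent and
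invariant, and $\cF b=b$.
\end{enumerate}

Finally we record the characteristic two version of the cyclotomic construction of
\cite{FWX}.

\begin{lemma}\label{cyclo}
Suppose that $s\ge2$ and $q^s=w^2$ for an integer $w>0$. Let $d$ be a common
divisor of $w+1$ and $\theta_s$. Then $\W(2s-1,q)$ has a $j\theta_s/d$-ovoid for
each $j=0,1,\dots,d$.
\end{lemma}
\begin{proof}
Take $V=\F_{w^4}$ with the alternating form $\tr_{w^4/q}(xy^{w^2})$. Let $\gamma$
be a primitive element of $\F_{w^4}$. For $J\subseteq\Z_{w+1}$, let $D_J$ be the
set of all $\gamma^i$ with $i\bmod (w+1)\in J$. By the semiprimitive case of
cyclotomy \cite{BWX},
\[
\sum_{x\in D_J}(-1)^{\tr_{w^4/2}(\gamma^ix)}=\begin{cases}|J|(w-1)-w^2,
&\text{if } -i\bmod (w+1)\in J,\\ |J|(w-1),&\text{otherwise.}\end{cases}
\]
We have $w^2\equiv1\pmod{w+1}$ and $|D_J|=|J|(w-1)(w^2+1)$. Hence
$\one_{D_J}-|J|(w-1)\delta$ is anti-self-dual whenever $J=-J$. As $d$ is odd,
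$\Z_d$ has a subset of size $j$ which is closed under negation. Let $J$ be its
preimage in $\Z_{w+1}$. The elements of $\F_q^*$ are $d$-th powers because
$d\mid\theta_s$, so $D_J$ is $\F_q^*$-invariant. Now apply Lemma \ref{eigen}(2)
with $a=j(w^2-1)/d$.
\end{proof}

\section{Nonexistence of $m$-ovoids via a lattice of anti-self-dual functions}

Let $V$ be as at the beginning of Section 2, with $n\ge1$. Define
\[
\Lambda=\Lambda(V)=\{g\in\Z^V:\cF g\in\Z^V\},\qquad
\Lambda^-=\{g\in\Z^V:\cF g=-g\}.
\]
Fix a symplectic basis $E=\{e_1,f_1,\dots,e_n,f_n\}$ of $V$, and call the sets
$\{e_i,f_i\}$ the {\it pairs}. For $S\subseteq E$, let $U_S$ be the span of $S$,
and let $S^\perp$ be the set of members of $E$ orthogonal to $S$. Then
$U_S^\perp=U_{S^\perp}$ and $|S^\perp|=2n-|S|$. Put
\[
u_S=2^{\max(0,\,n-|S|)}\,\one_{U_S}.
\]
This resembles the usual generators of the Barnes--Wall lattices, with different
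powers of $2$. The key point is that $\cF$ permutes these functions.

\begin{lemma}\label{basis}
The functions $u_S$, $S\subseteq E$, form a $\Z$-basis of $\Lambda$, and
$\cF u_S=u_{S^\perp}$. Consequently $\Lambda^-=(1-\cF)\Lambda$.
\end{lemma}
\begin{proof}
The equation $\cF u_S=u_{S^\perp}$ follows from \eqref{poisson}. Identify the
vectors of $V$ with the subsets of $E$. The values of the functions $\one_{U_S}$
then form the inclusion matrix of these subsets, which is unitriangular. So the
$\one_{U_S}$ form a $\Z$-basis of $\Z^V$. If $g=\sum_Sc_S\one_{U_S}$ with
$c_S\in\Z$, then $\cF g=\sum_S2^{|S|-n}c_S\one_{U_{S^\perp}}$. Hence $g\in\Lambda$
if and only if $2^{n-|S|}\mid c_S$ whenever $|S|<n$. This proves the first claim.
An element $\sum_Sd_Su_S$ is anti-self-dual if and only if $d_{S^\perp}=-d_S$ for
all $S$, that is, if and only if it is an integer combination of the functions
$u_S-u_{S^\perp}=(1-\cF)u_S$.
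\end{proof}

Call $S$ {\it exceptional} if $|S|=n$ and $S$ is a union of pairs. Exceptional
sets exist only when $n$ is even.

\begin{lemma}\label{even}
The inner product of any two elements of $\Lambda^-$ is even. The map
\[
\nu:\Lambda\to\Z_2,\qquad \nu(\phi)=\tfrac12\|(1-\cF)\phi\|^2\bmod 2,
\]
is a homomorphism to the group of order two, and $\nu(u_S)=1$ if and only if $S$
is exceptional. In particular, if $n$ is odd, then $4\mid\|g\|^2$ for all
$g\in\Lambda^-$.
\end{lemma}
\begin{proof}
Let $g,g'\in\Lambda^-$, and write $g=(1-\cF)\phi$ with $\phi\in\Lambda$. Then
$(g,g')=(\phi,(1-\cF)g')=2(\phi,g')$ is even. It follows that $\nu$ is well
defined and additive. To compute $\nu(u_S)$ we may replace $S$ by $S^\perp$, and
so assume that $|S|\le n$. Then
\[
\tfrac12\|u_S-u_{S^\perp}\|^2=\|u_S\|^2-(u_S,u_{S^\perp})
=2^{2n-|S|}-2^{n-|S|+|S\cap S^\perp|}.
\]
This is odd if and only if $|S|=n$ and $S\cap S^\perp=\emptyset$. The latter
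condition says that $S$ is a union of pairs. The last claim now follows from Lemma
\ref{basis}.
\end{proof}

Suppose that $g=\one_D-a\delta\in\Lambda^-$, where $0\notin D$ and $n\ge2$. The
equation $\cF g(0)=a$ gives $|D|=a(2^n+1)$, and therefore
\begin{equation}\label{norm}
\|g\|^2=|D|+a^2\equiv a(a+1)\pmod4.
\end{equation}

\begin{lemma}\label{binary}
Let $n\ge3$, and let $g=\one_D-a\delta\in\Lambda^-$ with $0\notin D$. Suppose that
$n$ is odd, or that some quadratic form $Q$ with polar form $\la\,,\,\ra$ vanishes
on $D$. Then $a\equiv0$ or $3\pmod4$.
\end{lemma}
\begin{proof}
If $n$ is odd, then $4\mid a(a+1)$ by Lemma \ref{even} and \eqref{norm}. Let $n$
be even, and choose $z\in V$ with $Q(z)=1$. The quotient $V'=z^\perp/\{0,z\}$ is a
non-degenerate alternating space of dimension $2(n-1)$. For $x\in z^\perp$ with
image $\bar x$ in $V'$, put $g'(\bar x)=g(x)+g(x+z)$. For $y\in z^\perp$ we have
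\[
\cF g'(\bar y)=2^{1-n}\sum_{x\in z^\perp}g(x)(-1)^{\la x,y\ra}
=\cF g(y)+\cF g(y+z)=-g'(\bar y).
\]
Since $Q(x+z)=Q(x)+1$ for $x\in z^\perp$, at most one of $x$ and $x+z$ lies in
$D$, and $z\notin D$. Hence $g'=\one_{D'}-a\delta$ for a set $D'$ of nonzero
vectors of $V'$. As $n-1$ is odd and at least $3$, the first case applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\cM$ be an $m$-ovoid of $\cP$. By Lemma \ref{eigen} we have
$g_\cM=\one_D-a\delta\in\Lambda^-$ with $a=m(\kappa-1)$. In case (a), the number
$2^n=q^r$ is not a square, so $n$ is odd and $n\ge3$. In case (b) we also have
$n\ge3$. Here we take $Q=\tr_{q/2}\circ Q_0$, where $Q_0$ is the quadratic form of
$\Q^-(2r+1,q)$, or $Q_0(x)=\eta(x,x)$ for the Hermitian form $\eta$ of
$\He(2r,q^2)$. This form has polar form $\la\,,\,\ra$ and vanishes on $D$. In both
cases Lemma \ref{binary} gives $a\equiv0$ or $3\pmod4$. Finally, $a=m$ if
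$\kappa=2$, and $a\equiv-m\pmod 4$ if $\kappa\ge4$.
\end{proof}

In small spaces the theorem is decisive.

\begin{cor}
A nontrivial $m$-ovoid of $\W(5,2)$ has $m\in\{3,4\}$. The spaces $\He(4,4)$ and
$\Q^-(9,2)$ have no nontrivial $m$-ovoids.
\end{cor}
\begin{proof}
The first claim is immediate. By \cite{GMP}, an $m$-ovoid of $\Q^-(2r+1,q)$ with
$r$ and $q$ even satisfies $m^2\equiv0\pmod{q+1}$. Up to taking complements, this
and Theorem \ref{main1} leave only $m=1$ in $\He(4,4)$ and $m=3$ in $\Q^-(9,2)$.
In both cases $a=3$ and $2^n=32$. The Cayley graph with connection set $D$ would
be strongly regular with $\lambda=a^2+3a-2^n<0$, which is absurd.
\end{proof}

Butler \cite{Butler} proved that two ovoids of $\W(3,q)$ meet in an odd number of
points. This extends to all ranks and all parameters.

\begin{cor}
If $\cM$ is an $m$-ovoid and $\cM'$ is an $m'$-ovoid of $\W(2r-1,q)$, $q$ even,
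then $|\cM\cap\cM'|\equiv mm'\pmod2$. In particular, in a partition of the point
set into such sets, exactly one part has odd parameter.
\end{cor}
\begin{proof}
By Lemma \ref{even}, the number
$(g_\cM,g_{\cM'})=(q-1)|\cM\cap\cM'|+(q-1)^2mm'$ is even. The parameters in a
partition add up to the odd number $\theta_r$.
\end{proof}

\section{Constructions of $m$-ovoids in $\W(2r-1,q)$ via bent functions}

The strategy is as follows. Let $V=V_1\perp V_0$, and let $\mathcal S$ be a spread
of $V_1$, that is, a partition of its nonzero vectors by $\F_2$-subspaces of half
the dimension. Given a bent function $b_L$ on $V_0$ for each $L\in\mathcal S$, put
\begin{equation}\label{lift}
H=\sum_{L\in\mathcal S}\one_L\otimes b_L,\qquad\text{so that}\qquad
\cF H=\sum_{L\in\mathcal S}\one_{L^\perp}\otimes\cF b_L .
\end{equation}
Then $H(x,y)=\pm1$ for $x\ne0$, while $H(0,y)=\sum_Lb_L(y)$. We will choose the
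$b_L$ so that their sum is the function attached to a given $m$-ovoid by Lemma
\ref{sign}. Sums of the form \eqref{lift} are familiar from Dillon's bent
functions \cite{Dillon} and from product constructions of partial difference sets
\cite{Polhill}. Decompositions into sums of bent functions have been studied in
another setting by Tokareva \cite{Tok}. Ours come from Lemma \ref{basis}.

\begin{lemma}\label{sumbent}
If $\phi\in\Lambda$, then $2\phi$ is a sum of an even number of bent functions.
\end{lemma}
\begin{proof}
The sums of an even number of bent functions form an $\cF$-invariant group. By
Lemma \ref{basis}, it therefore suffices to treat $u_S=\one_{U_S}$ with
$|S|\ge n$. The space $U_S$ is a disjoint union of affine subspaces $A$ of
dimension $n$. Choose affine coordinates $(x,y)$ on $V$ in which $A$ has equation
$x=0$. Then $2\cdot\one_A$ is the difference of the two bent functions in (B1)
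with $u=0$ and $u=\delta$.
\end{proof}

For anti-self-dual summands there is an obstruction, and it is exactly the one
found in Section 3.

\begin{lemma}\label{sumanti}
Let $n\ge3$ and $g\in\Lambda^-$. If $4\mid\|g\|^2$, then $2g$ is a sum of an even
number of anti-self-dual bent functions.
\end{lemma}
\begin{proof}
Let $P$ be a non-degenerate $2$-dimensional subspace of $V$. The lattice
$\Lambda(P)$ consists of the integer functions on $P$ with even sum. It is
generated by the functions $\delta-\delta_z$, $0\ne z\in P$, and their transforms
$\one_{P\setminus\{0,z\}}$. Let $\epsilon$ be one of these generators. The
supports of $\epsilon$ and $\cF\epsilon$ partition $P$. So, for each bent function
$b$ on $P^\perp$, the function
\[
(1-\cF)(\epsilon\otimes b)=\epsilon\otimes b-\cF\epsilon\otimes\cF b
\]
takes only the values $\pm1$, and is therefore bent and anti-self-dual. Let
$\Lambda_0$ be the group generated by all $\epsilon\otimes\phi'$ with
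$\epsilon\in\Lambda(P)$ and $\phi'\in\Lambda(P^\perp)$, where $P$ varies. By Lemma
\ref{sumbent} applied to $P^\perp$, the conclusion holds for every
$g\in(1-\cF)\Lambda_0$. By Lemmas \ref{basis} and \ref{even}, it remains to show
that $\ker\nu\subseteq\Lambda_0$.

The group $\ker\nu$ is generated by the $u_S$ with $S$ not exceptional, together
with the $2u_S$ and $u_S-u_T$ with $S,T$ exceptional. Let $P_i$ be the span of
$e_i$ and $f_i$. Below, $u'$ denotes a suitable member of the basis of
$\Lambda(P_i^\perp)$ given by Lemma \ref{basis}.

If $S$ contains exactly one of $e_i$ and $f_i$, say $z$, then
$u_S=\one_{\{0,z\}}\otimes u'$. Suppose that $S$ is a union of pairs. If $|S|>n$,
choose a pair $\{e_i,f_i\}$ in $S$; then $u_S=\one_{P_i}\otimes u'$. If $|S|\le n$,
choose a pair $\{e_i,f_i\}$ outside $S$; then $u_S=2\delta\otimes u'$ for $|S|<n$,
and $2u_S=2\delta\otimes u'$ for $|S|=n$. All these functions lie in $\Lambda_0$.

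Finally let $S$ and $T$ be exceptional. Exchanging one pair at a time, we may
assume that $S=R\cup\{e_1,f_1\}$ and $T=R\cup\{e_2,f_2\}$ with $|R|=n-2$. Then
$u_S-u_T=(\one_{P_1}-\one_{P_2})\otimes\one_{U_R}$, where the first factor is a
function on $P_1\perp P_2$. Join $P_1$ to $P_2$ by the subspaces with bases
\[
\{e_1,f_1\},\quad\{e_1,f_1+f_2\},\quad\{e_2,f_1+f_2\},\quad\{e_2,f_2\}.
\]
Two consecutive subspaces $A,A'$ have bases $\{x,y\}$ and $\{x,y+z\}$, where $x$
and $z$ are independent and $\la x,z\ra=0$. Write $P_1\perp P_2=P\perp P'$ with
$P,P'$ of dimension $2$, $x\in P$ and $z\in P'$. Let $y=y_1+y_2$ accordingly. Then
\[
\one_A-\one_{A'}=(\delta_{y_1}+\delta_{y_1+x})\otimes(\delta_{y_2}-\delta_{y_2+z})
\in\Lambda(P)\otimes\Lambda(P').
\]
Adding these three differences, we obtain $u_S-u_T\in\Lambda_0$.
\end{proof}

Note that a sum of bent functions can be lengthened by any even number of terms,
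by adding pairs $c,-c$ with $c$ as in (B2).

\begin{proof}[Proof of Theorem \ref{main3}]
Let $V_0$ be the underlying space of $\W(2s-1,q)$. Let $h$ be the function on
$V_0$ attached to the given $m$-ovoid by Lemma \ref{sign}; all its values are odd.
Fix an anti-self-dual bent function $c$ on $V_0$. We will construct a symplectic
$\F_q$-space $V_1$ of dimension $2(r-s)$ and an invariant anti-self-dual function
$H$ on $V_1\perp V_0$, of the form \eqref{lift}, with $H(0,y)=h(y)$. Then $H=\pm1$
away from the origin and $H(0)=(q-1)(\theta_s-2m)$. By Lemma \ref{sign}, this
proves the theorem.

(b) Here $q=2$, so invariance is automatic. By Lemma \ref{sign}, the function $c$
corresponds to an $m_0$-ovoid with $m_0\in\{2^{s-1}-1,2^{s-1}\}$. Both $m$ and
$m_0$ are congruent to $0$ or $3$ modulo $4$. The function $g=(h-c)/2$ is the
difference of the two corresponding functions in Lemma \ref{eigen}, so
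$4\mid\|g\|^2$ by \eqref{norm} and Lemma \ref{even}. By Lemma \ref{sumanti},
$h=c+2g$ is a sum of an odd number of anti-self-dual bent functions. For large $r$
we may take this number to be $2^{r-s}+1$. Let $\mathcal S$ be a spread of $V_1$
by totally isotropic subspaces, and use these summands as the $b_L$. Then
$\cF H=-H$ by \eqref{lift}.

(a) We first claim that every invariant $g\in\Lambda^-(V_0)$ has the form
\begin{equation}\label{trace}
g=(1-\cF)\cT\phi,\qquad\phi\in\Lambda(V_0).
\end{equation}
By Lemma \ref{basis} we have $g=(1-\cF)\phi_1$ with $\phi_1\in\Lambda(V_0)$.
Applying $\cT$ gives $(q-1)g=(1-\cF)\cT\phi_1$. Next, $g$ is invariant and has sum
zero on a generator, so $q-1$ divides $g(0)$. Hence $g=\cT\phi_2$ for some integer
function $\phi_2$. Now $q^s\phi_2\in\Lambda(V_0)$ and
$2q^sg=(1-\cF)\cT(q^s\phi_2)$. Since $\gcd(q-1,2q^s)=1$, the claim follows.

The function $g=\frac12\bigl(h-(q+1)\cT c\bigr)$ is integer valued, invariant and
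anti-self-dual. Choose $\phi$ as in \eqref{trace}. As
$(1-\cF)\cT(\frac q2c)=q\,\cT c$, we obtain
\begin{equation}\label{centre}
h=\cT c+(1-\cF)\cT\bigl(2\phi+\tfrac q2c\bigr).
\end{equation}

Write $r-s=2k$ with $k\ge2$. Let $K=\F_{q^{2k}}$ and $\bar x=x^{q^k}$. We equip
the $\F_q$-space $V_1=K^2$ with the non-degenerate form
\[
\bigl((x,y),(x',y')\bigr)\mapsto\tr_{K/\F_q}(x\bar x'+y\bar y'),
\]
which is alternating because $q$ is even. The $\F_2$-subspaces
\[
L_t=\{(x,tx^2):x\in K\}\quad(t\in K),\qquad L_\infty=\{0\}\times K
\]
form a spread of $V_1$. For $t\in K^*$ and $\lambda\in\F_q^*$ we have
\[
\lambda L_t=L_{t/\lambda},\qquad L_t^\perp=L_{1/\bar t},\qquad L_0^\perp=L_\infty .
\]
Let $C=\{\zeta\in K:\zeta\bar\zeta=1\}$. Each $t\in K^*$ is uniquely a product
$\alpha\zeta$ with $\alpha\in\F_{q^k}^*$ and $\zeta\in C$, and then
$1/\bar t=\alpha^{-1}\zeta$. Consider the orbits on $K^*$ of the group generated
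by $t\mapsto 1/\bar t$ and the multiplications by $\F_q^*$. The sets
$\F_q^*\zeta$, $\zeta\in C$, are orbits. All other orbits have length $2(q-1)$,
because $\F_{q^k}^*/\F_q^*$ has odd order. Let $\cR$ be a set of representatives
of these other orbits. Then
\[
|\cR|=\frac{(q^k+1)(q^k-q)}{2(q-1)}=\frac q2\,(q^k+1)\,\theta_{k-1}
\equiv\frac q2\pmod2 .
\]
By Lemma \ref{sumbent}, for large $k$ there are bent functions $b_t$, $t\in\cR$,
with sum $2\phi+\frac q2c$. Since $|C|$ is odd, we can choose $c_\zeta=\pm c$,
$\zeta\in C$, with sum $c$. Let $b$ be a function on $V_0$ as in (B3), and define
\[
H=(\one_{L_0}-\one_{L_\infty})\otimes b
+\sum_{\zeta\in C}\cT(\one_{L_\zeta}\otimes c_\zeta)
+\sum_{t\in\cR}(1-\cF)\cT(\one_{L_t}\otimes b_t).
\]
Each summand is invariant and anti-self-dual; for the middle ones we use
$L_\zeta^\perp=L_\zeta$. When $\cT$ and $\cF$ are expanded, every member of the
spread occurs exactly once, and it is multiplied by a bent function. So $H$ has
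the form \eqref{lift}. Its restriction to $\{0\}\times V_0$ is the right hand side
of \eqref{centre}, which is $h$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Fix a prime $k>4N$. For a power $w>1$ of $2$, the number $u=(w^k-1)/(w-1)$ is
coprime to $4N$. Indeed, let $\ell$ be a prime divisor of $u$. If
$w\equiv1\pmod\ell$, then $\ell=k$. Otherwise $w$ has order $k$ modulo $\ell$, so
$\ell>k$.

We apply Lemma \ref{cyclo} in two ways. First take $s=2k$ and $d=q^k+1$, so that
$\theta_s/d=(q^k-1)/(q-1)$. Second, if $q=q_0^2$ is a square, take $s=k$ and
$d=(q_0^k+1)/(q_0+1)$, so that $\theta_s/d=(q_0^k-1)/(q_0-1)$. In both cases
$d\ge k>4N$, and $\theta_s/d$ is coprime to $4N$. Hence $\W(2s-1,q)$ has
$m'$-ovoids with $m'$ in every residue class modulo $4N$.

Use the second choice of $s$ if $q$ is a square and $r$ is odd, and the first
choice otherwise. Select an $m'$-ovoid of $\W(2s-1,q)$ with
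\[
m'\equiv c-\tfrac12(\theta_r-\theta_s)\pmod{4N}.
\]
In case (a) we have $r\equiv s\pmod2$. In case (b) we have
$\frac12(\theta_r-\theta_s)=2^{r-1}-2^{s-1}\equiv0\pmod4$, so $m'\equiv0$ or
$3\pmod4$. Thus Theorem \ref{main3} applies. Only finitely many pairs $(s,m')$ are
involved, so one $r_0$ serves for all of them. The resulting $m$-ovoid has
$m\equiv c\pmod N$, and it is nontrivial because
$|\theta_r-2m|\le\theta_s<\theta_r$.
\end{proof}

The method of \cite{FWX} starts from a strongly regular Cayley graph and looks for
an alternating form which makes it self-dual. The following example shows that,
for infinitely many parameter sets, such graphs exist but none of them admits such
a form.

\begin{example}\rm
Let $D\subset V_0=\F_4^3$ be the set of the $18$ nonzero vectors on a hyperoval of
$\PG(2,4)$, and give $V_0$ any non-degenerate alternating form over $\F_2$. The
nonprincipal character sums of $D$ are $2$ and $-6$. So
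$h=2(\one_D-2\delta)-(\one-8\delta)$ and $\cF h$ both take the values $\pm1$ away
from the origin, with $h(0)=3$ and $\cF h(0)=-3$. If $c$ is as in (B2), then
$(h-c)/2\in\Lambda(V_0)$. By Lemma \ref{sumbent}, $h$ is a sum of $2^{r-3}+1$ bent
functions for all large $r$. Form $H$ on $\F_2^{2r}$ as in \eqref{lift}, using a
spread by totally isotropic subspaces. Then $H$ and $\cF H$ take the values $\pm1$
away from the origin, with $H(0)=3$ and $\cF H(0)=-3$. Hence the set of nonzero
$x$ with $H(x)=1$ has size $a(2^r+1)$ and nonprincipal character sums $a$ and
$a-2^r$, where $a=2^{r-1}-2$. It is therefore a partial difference set of negative
Latin square type. For odd $r$, Theorem \ref{main1} shows that no partial
difference set with these parameters is an $m$-ovoid of $\W(2r-1,2)$.
\end{example}

\section{Conclusion}

We have shown that the parameters of $m$-ovoids of $\W(2r-1,q)$, $q$ even, obey a
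congruence condition in large rank if and only if $q^r$ is not a square, and that
for $q=2$ the condition modulo $4$ is the only one. The same condition holds in
all elliptic quadrics and all spaces $\He(2r,q^2)$ of even order and rank at least
two.

These results do not determine the set of parameters itself. The examples from
Theorem \ref{main3} contain about half of the points, and they represent residue
classes rather than all admissible integers. It remains open whether the
parameters have positive density in $[0,\theta_r]$ as $r\to\infty$, even for
$q=2$. Theorem \ref{main2} also leaves out the case where $r$ is odd and $q>2$ is
an odd power of $2$. There we do not know whether Theorem \ref{main1} is the only
congruence condition. By Theorem \ref{main3}(a), to show this for a given modulus
divisible by $4$, it would be enough to realize all admissible classes in a single
odd rank.

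\end{document}
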